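\documentclass[12pt]{amsart}
\usepackage{amsmath,amsthm,amssymb}
\usepackage[left=3cm,top=2cm,right=3cm,bottom=2cm]{geometry}
\usepackage{hyperref}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{dfn}[thm]{Definition}
\theoremstyle{remark}
\newtheorem{rmk}[thm]{Remark}

\newcommand{\QQ}{\mathbf{Q}}
\newcommand{\ZZ}{\mathbf{Z}}
\newcommand{\CC}{\mathbf{C}}
\newcommand{\Qp}{\mathbf{Q}_p}
\newcommand{\Zp}{\mathbf{Z}_p}
\newcommand{\Fp}{\mathbf{F}_p}
\newcommand{\bone}{\mathbf{1}}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\cN}{\mathcal{N}}
\newcommand{\Mbar}{\overline{M}_p}
\newcommand{\dia}[1]{\langle #1\rangle}
\newcommand{\abs}[1]{\lvert #1\rvert}
\DeclareMathOperator{\Tr}{Tr}
\DeclareMathOperator{\Res}{Res}
\DeclareMathOperator{\sgn}{sgn}
\numberwithin{equation}{section}

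\begin{document}
\title[The image of the $p$-adic character map]{The image of the character map for $p$-adic vertex operator algebras}
\author{Claude}
\date{Autonomous unpublished manuscript}
\thanks{MSC(2020): 11F33, 11F85, 17B69.}

\begin{abstract}
We prove that for every prime $p$ the character map of the $p$-adic Heisenberg vertex operator algebra is surjective onto the ring of $p$-adic modular forms, as predicted by Franc and Mason. We find the exact image of the unit ball, and we construct a continuous section that preserves weights. We also determine the image of the character map of the $p$-adic Moonshine module.
\end{abstract}
\maketitle
\tableofcontents

\section{Introduction}
In this paper we determine which $p$-adic modular forms are characters of states in the $p$-adic Heisenberg algebra and in the $p$-adic Moonshine module. These two $p$-adic vertex operator algebras (VOAs) were constructed by Franc and Mason \cite{FM1} as completions of algebraic VOAs, and that paper raised the problem of describing the images of their character maps.

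The algebraic picture is well understood. The rescaled character map $f$ sends the rank one Heisenberg VOA $S$ onto the ring of quasimodular forms \cite{DMN,MT}. The characters of the Moonshine module $V^\natural$ are spanned by the level one modular forms of nonnegative weight with at most a simple pole at infinity and no constant term \cite{DM}. Passing to completions gives a continuous map
\[
 f\colon S_1\to M_p
\]
from the $p$-adic Heisenberg algebra to the completed ring of level one modular forms. Its image is dense, but surjectivity does not follow. The natural preimage of $E_4^n$, for example, has $(2n-1)!!$ in its denominator, and such preimages cannot be summed.

Surjectivity was proposed for odd $p$ in \cite[Section 10]{FM1}, where the Eisenstein series $G_2^*$ is shown to lie in the image, and for all $p$ in \cite{FM2}. Barake and Franc \cite{BF1} found infinitely many nonclassical forms in the image. Franc and Mason \cite{FM2} obtained the whole $p$-adic Eisenstein family and, for $p=2$, the overconvergent forms of weight zero with overconvergence parameter $7/4$. Barake and Franc \cite{BF2} improved $7/4$ to $1/2$. As far as we know these are the strongest earlier results, and surjectivity was open for every prime, even in weight zero.

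Our method is to index the generators of $S_1$ by continuous functions on $\Zp$. Generators with disjoint supports do not interact, so products of \emph{distinct} Eisenstein series are characters of integral states, with no factorials. We then remove repeated factors modulo $p$ by a three-term relation. Several ingredients are known. The character formula is that of Mason and Tuite \cite{MT} in a different basis, the three-term relation is a form of one due to Borisov and Gunnells \cite{BG1,BG2}, and our use of the Eisenstein family to generate $M_p$ follows Katz \cite{Katz}.

The paper is organized as follows. Section \ref{s:primer} collects facts about $p$-adic modular forms, and Section \ref{s:heis} describes $S_1$ in terms of continuous functions. Section \ref{s:products} contains the main step, the removal of repeated factors. In Section \ref{s:image} we deduce the next two results. A superscript $\circ$ denotes the closed unit ball, and $\dia t$, for $t\in\Zp^\times$, is the operator on $M_p$ that multiplies forms of weight $k$ by $t^k$.

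\begin{thm}\label{t:main}
For every prime $p$ the map $f\colon S_1\to M_p$ is surjective. More precisely:
\begin{enumerate}
\item[(a)] if $p$ is odd, then $f(S_1^\circ)=M_p^\circ$;
\item[(b)] if $p=2$, then $f(S_1^\circ)$ consists of those $F\in M_2^\circ$ such that, for all $t\in\ZZ_2^\times$, the coefficients of $q$ and $q^2$ in $\dia tF$ are congruent modulo $2$. In particular, $f(S_1^\circ)$ contains $2M_2^\circ$ but not $\Delta$.
\end{enumerate}
\end{thm}

\begin{thm}\label{t:section}
The operators $\dia t=t^{L[0]}$ on $S$ extend to an isometric action of $\Zp^\times$ on $S_1$, and $f$ has a continuous linear section that commutes with $\Zp^\times$. In particular, every Serre $p$-adic modular form of weight $k$ equals $f(v)$ for a state $v\in S_1$ satisfying $\dia tv=t^kv$ for all $t$.
\end{thm}

In Section \ref{s:moon} we apply these methods to obtain a $p$-adic counterpart of the theorem of Dong and Mason \cite{DM}.

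\begin{thm}\label{t:moon}
Let $V_p^\natural$ be the $p$-adic completion of Carnahan's self-dual integral form of $V^\natural$ or, if $p$ is odd, of the Dong--Griess form used in \cite{FM1}. The image of the character map of $V_p^\natural$ is
\[
 \cN=\{F\in\Delta^{-1}M_p\mid \dia tF\text{ has constant term $0$ for all }t\in\Zp^\times\}.
\]
In particular, it contains every $p$-adic cusp form.
\end{thm}

By comparison, \cite[Theorem 11.1]{FM1} places the classical cusp forms in the image. The factor $\Delta^{-1}$ is needed even for states of positive weight, which calls for a correction to the target space in that theorem. See Remark \ref{r:omega}.

\subsection{Notation and terminology}
\begin{enumerate}
\item[---] $p$ is any prime. We put $\gamma=1+p$ if $p$ is odd and $\gamma=5$ if $p=2$. Then $\Zp^\times=\mu\times\Gamma$, where $\mu$ is finite and $\Gamma=\gamma^{\Zp}$. For a unit $x$, define $s(x)\in\Zp$ by $x\in\mu\gamma^{s(x)}$.
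\item[---] Continuous functions on $\Zp$ and $q$-series carry the sup-norm. The coefficient of $q^n$ in $F$ is $[q^n]F$, and $z_m=q^m/(1-q^m)$ for $m\geq1$.
\item[---] $G_k=-B_k/2k+\sum_{m\geq1}m^{k-1}z_m$ for even $k\geq 2$, and $E_k$ is its multiple with constant term $1$. As usual $\Delta=\eta^{24}$.
\end{enumerate}

\section{Primer on \texorpdfstring{$p$}{p}-adic modular forms}\label{s:primer}
As in \cite{FM1}, $M_p$ is the completion of $\Qp[E_4,E_6]$ for the sup-norm on $q$-expansions. Put $\Mbar=M_p^\circ/pM_p^\circ\subseteq\Fp[\![q]\!]$. For $t\in\Zp^\times$, let $\dia t$ be the automorphism of $\Qp[E_4,E_6]$ that acts by $t^k$ in weight $k$. We use the following consequences of Katz's identification of $M_p^\circ$ with the functions on the Igusa tower.

\begin{thm}[Katz \cite{Katz}]\label{t:katz}\leavevmode
\begin{enumerate}
\item The operators $\dia t$ are isometries. They therefore extend to a continuous action of $\Zp^\times$ on the ring $M_p$.
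\item The subring of $\Mbar$ fixed by $\Gamma$ is generated by the reductions of $E_4$, $E_6$ and $\Delta$.
\end{enumerate}
\end{thm}

For $p\leq3$ we have $\Zp^\times=\pm\Gamma$, and (2) says that an invariant is a function on the ordinary locus of the $j$-line, that is, a polynomial in $j^{-1}\equiv\Delta$.

A Serre form of weight $k$ satisfies $\dia tF=t^kF$. This applies to $E_2$, which for every $p$ is a Serre form of weight $2$ \cite[\S2.1]{Serre2}. We abbreviate $\dia\gamma$ to $\gamma$.

\subsection{Eisenstein series}
For a continuous even function $g\colon\Zp\to\Qp$, set
\[
 T(g)=\sum_{m\geq1}g(m)\,m\,z_m .
\]

\begin{lem}\label{l:T}
We have $T(g)\in M_p$ and $\abs{T(g)}\leq\abs g$. Moreover
\[
 \dia tT(g)=T\bigl(x\mapsto t^2g(tx)\bigr)+c_t(g)
\]
for a constant $c_t(g)$ with $\abs{c_t(g)}\leq\abs g$.
\end{lem}
\begin{proof}
The bound on $T(g)$ is clear. Since $T(x^{k-2})=G_k+B_k/2k$, the formula holds for $g=x^{k-2}$ with $c_t(g)=(1-t^k)B_k/2k$. Even polynomials are dense in the even continuous functions, so the formula holds in general, and $c_t(g)=[q^0]\dia tT(g)$ satisfies the stated bound.
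\end{proof}

Let $g_n(x)=x^{-2}\binom{s(x)}{n}$ on $\Zp^\times$, extended by zero, and let $g_{-1}=0$. With $c_n=c_\gamma(g_n)\in\Zp$, Lemma \ref{l:T} gives
\begin{equation}\label{e:gn}
 (\gamma-1)T(g_n)=T(g_{n-1})+c_n .
\end{equation}

\begin{lem}\label{l:y}
The constant $c_0$ is a unit. Hence the elements $y_0=1$ and $y_n=c_0^{-1}(T(g_{n-1})+c_n)$, $n\geq1$, lie in $M_p^\circ$ and satisfy $(\gamma-1)y_n=y_{n-1}$ for $n\geq 1$.
\end{lem}
\begin{proof}
Let $k=4(p-1)$. Then $T(g_0)\equiv T(x^{k-2})\pmod p$, so $c_0\equiv(1-\gamma^k)B_k/2k\pmod p$. The factor $(1-\gamma^k)/2k$ has valuation $1$, and $B_k$ has valuation $-1$ by the theorem of von Staudt and Clausen. The rest follows from \eqref{e:gn}.
\end{proof}

\begin{prop}\label{p:generate}
The $\Fp$-algebra $\Mbar$ is generated by the reductions of the series $T(g)$ with $\abs g\leq1$.
\end{prop}
\begin{proof}
Let $B$ be the subalgebra they generate. It contains the $y_n$, as well as $E_4=1+240T(x^2)$ and $E_6=1-504T(x^4)$. The discriminant $\Delta$ is an integral polynomial in the coefficients $-5T(x^2)$ and $-T((5x^2+7x^4)/12)$ of the Tate curve, and $(5x^2+7x^4)/12$ is integer-valued. So $\Delta\in B$, and $B$ contains all $\Gamma$-invariants by Theorem \ref{t:katz}.

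Any $F\in\Mbar$ is fixed by some $\gamma^{p^r}$, so $(\gamma-1)^{n+1}F=0$ for some $n$. Then $F_n=(\gamma-1)^nF$ is invariant, and $F-F_ny_n$ is killed by $(\gamma-1)^n$. Induction on $n$ gives $F\in B$.
\end{proof}

\subsection{Cusp forms}
Call $F\in M_p$ a \emph{cusp form} if $[q^0]\dia tF=0$ for all $t\in\Zp^\times$. The next Lemma is needed only in Section \ref{s:moon}.

\begin{lem}\label{l:cusp}
The cusp forms in $M_p$ are the elements of $\Delta M_p$.
\end{lem}
\begin{proof}
Multiples of $\Delta$ are clearly cusp forms. For the converse, let $I\subseteq\Mbar$ be the ideal defined by the same condition modulo $p$. We first show that $I=\Delta\Mbar$.

Suppose $F\in I$ is $\Gamma$-invariant. If $p\leq3$, then $F$ is a polynomial in $\Delta$ without constant term. If $p\geq5$, we may assume that $F$ is an eigenvector for $\mu$. Since $E_{p-1}\equiv1$, it is then the reduction of an integral modular form of a single weight. Subtracting a monomial in $E_4,E_6$ multiplied by an element of $p\Zp$, we may take that form to have constant term $0$, so that it is divisible by $\Delta$. In both cases $F\in\Delta\Mbar$. For general $F\in I$ use the induction in Proposition \ref{p:generate}, noting that $F_n\in I$.

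A cusp form in $M_p^\circ$ can therefore be written as $\Delta F'+pF''$ with $F',F''\in M_p^\circ$. Here $F''$ is again a cusp form, and iteration completes the proof.
\end{proof}

\section{The Heisenberg algebra}\label{s:heis}
Let $S=\Qp[h_{-1},h_{-2},\ldots]$, where $h_0$ acts as $0$ and $h_m$ acts as $m\,\partial/\partial h_{-m}$ for $m>0$. The $p$-adic Heisenberg algebra $S_1$ is the completion of $S$ for the norm in which the monomials are orthonormal \cite[Section 9]{FM1}. It is a commutative Banach ring, and products of states always refer to this ring structure. Writing $o(v)$ for the zero mode of $v$, the rescaled character is
\[
 f(v)=\eta\,\Tr_S\,o(v)q^{L(0)-1/24}.
\]
It satisfies $\abs{f(v)}\leq\abs v$, so it extends to $S_1$.

\subsection{States attached to continuous functions}
By Mahler's theorem, the polynomials $\binom{-x-1}{n-1}$, $n\geq1$, are an orthonormal basis of $C(\Zp,\Qp)$. There is thus a linear isometry
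\[
 C(\Zp,\Qp)\to S_1,\qquad\phi\mapsto h_\phi,
\]
that sends $\binom{-x-1}{n-1}$ to $h_{-n}$. For continuous $\phi$ and $\psi$, define the even function
\[
 \{\phi,\psi\}(x)=\phi(x)\psi(-x)+\phi(-x)\psi(x).
\]

\begin{prop}[Wick formula]\label{p:wick}
For continuous functions $\phi_1,\ldots,\phi_d$ we have
\[
 f(h_{\phi_1}\cdots h_{\phi_d})=\sum_\pi\prod_{\{i,j\}\in\pi}T(\{\phi_i,\phi_j\}),
\]
where $\pi$ runs over the perfect matchings of $\{1,\ldots,d\}$. In particular $f(S_1^\circ)\subseteq M_p^\circ$ for every $p$.
\end{prop}
\begin{proof}
By continuity we may assume that the $\phi_i$ are polynomials. We have $Y(h_{-n},z)=\sum_m\binom{-m-1}{n-1}h_mz^{-m-n}$, and the vertex operator of a monomial is the normally ordered product of such fields. Hence
\begin{equation}\label{e:zero}
 o(h_{\phi_1}\cdots h_{\phi_d})=\sum_{m_1+\cdots+m_d=0}\phi_1(m_1)\cdots\phi_d(m_d)\,{:}h_{m_1}\cdots h_{m_d}{:}.
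\end{equation}
A term has trace zero unless no $m_i$ is $0$ and, for each $m>0$, the indices $m$ and $-m$ occur the same number $k_m$ of times. The operator $h_{-m}^kh_m^k$ multiplies $h_{-m}^j$ by $m^kk!\binom jk$, and $(1-q^m)\sum_j\binom jkq^{mj}=z_m^k$. The rescaled trace of ${:}h_{m_1}\cdots h_{m_d}{:}$ is therefore
\begin{equation}\label{e:mono}
 \prod_{m\geq1}k_m!\,(mz_m)^{k_m}.
\end{equation}
Now $\prod k_m!$ is the number of perfect matchings with $m_i=-m_j$ for each pair $\{i,j\}$. Summing first over the matchings gives the formula.
\end{proof}

\subsection{The action of \texorpdfstring{$\Zp^\times$}{Zp*}}
Zhu's square bracket modes \cite{Zhu} are
\[
 h[n]=\Res_w\,\log(1+w)^n\,Y(h_{-1},w).
\]
The states $h[-n_1]\cdots h[-n_d]\bone$ with $n_i\geq1$ span $S$. Such a state has $L[0]$-eigenvalue $k=\sum n_i$, and its image under $f$ is quasimodular of weight $k$ \cite{DMN,MT}. So if we put $\dia t=t^{L[0]}$ on $S$, then $f$ commutes with $\dia t$. Write $\phi^t(x)=t\phi(tx)$.

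\begin{prop}\label{p:action}
The operators $\dia t$ extend to a continuous isometric action of $\Zp^\times$ on $S_1$ that commutes with $f$. For continuous $\phi_1,\ldots,\phi_d$,
\begin{equation}\label{e:action}
 \dia t(h_{\phi_1}\cdots h_{\phi_d})=\sum_\pi\prod_{\{i,j\}\in\pi}c_t(\{\phi_i,\phi_j\})\prod_{i\ \mathrm{unmatched}}h_{\phi_i^t},
\end{equation}
where $\pi$ runs over the partial matchings of $\{1,\ldots,d\}$.
\end{prop}
\begin{proof}
For a symmetric bilinear form $\kappa$ on $\Qp[x]$, define an operator on $S$ by
\[
 e^\kappa(h_{\phi_1}\cdots h_{\phi_d})=\sum_\pi\prod_{\{i,j\}\in\pi}\kappa(\phi_i,\phi_j)\prod_{i\ \mathrm{unmatched}}h_{\phi_i}.
\]
It is the exponential of a second order differential operator with constant coefficients, so $e^\kappa e^{\kappa'}=e^{\kappa+\kappa'}$.

The part of $h[-n]$ involving the $h_m$ with $m<0$ is multiplication by $h_{\chi_n}$, where
\[
 \chi_n(x)=\Res_w\frac{(1+w)^{-x-1}}{\log(1+w)^{n}}=\Res_z z^{-n}e^{-xz}=\frac{(-x)^{n-1}}{(n-1)!}.
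\]
The remaining part is a derivation sending each $h_\phi$ to a scalar, say $\kappa(\chi_n,\phi)$. This defines a bilinear form $\kappa$, which is symmetric because the $h[-n]$ commute. By induction on $d$,
\[
 h[-n_1]\cdots h[-n_d]\bone=e^\kappa(h_{\chi_{n_1}}\cdots h_{\chi_{n_d}}).
\]
Let $\sigma_t$ be the ring automorphism $h_\phi\mapsto h_{\phi^t}$. Since $\chi_n^t=t^n\chi_n$, we obtain
\[
 \dia t=e^\kappa\sigma_te^{-\kappa}=\sigma_te^{\kappa_t},\qquad\kappa_t(\phi,\psi)=\kappa(\phi^t,\psi^t)-\kappa(\phi,\psi).
\]
Apply $f$ to $\dia t(h_\phi h_\psi)=h_{\phi^t}h_{\psi^t}+\kappa_t(\phi,\psi)$ and compare constant terms. This gives $\kappa_t(\phi,\psi)=c_t(\{\phi,\psi\})$, which proves \eqref{e:action} for polynomials. By the bound in Lemma \ref{l:T}, both $\dia t$ and its inverse preserve $S\cap S_1^\circ$. All remaining assertions follow by continuity.
\end{proof}

Let $P$ and $P'$ be the closed subalgebras of $S_1$ generated by the $h_\phi$ with $\phi$ supported on $\Zp^\times$ and on $p\Zp$, respectively. If $\phi$ is of the first kind and $\psi$ of the second, then $\{\phi,\psi\}=0$. The last two Propositions therefore give the following.

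\begin{cor}\label{c:product}
The subalgebras $P$ and $P'$ are stable under $\Zp^\times$. For $v\in P$ and $v'\in P'$ we have $f(vv')=f(v)f(v')$ and $\dia t(vv')=\dia tv\cdot\dia tv'$. $\hfill\Box$
\end{cor}

\section{Products of Eisenstein series modulo \texorpdfstring{$p$}{p}}\label{s:products}
Let $N\geq3$ be a power of $p$. For a nonzero integer $m$ put $w_m=\sgn(m)z_{\abs m}$, and for a nonzero class $a$ modulo $N$ put
\[
 X_a=X_{a,N}=\sum_{m\equiv a\ (N)}w_m\in\ZZ[\![q]\!].
\]
Up to a constant this is an Eisenstein series of weight one and level $N$. Note that $X_{-a}=-X_a$, and that $X_{a,N}$ is the sum of the $X_{a',pN}$ with $a'\equiv a\pmod N$.

\subsection{The three-term relation}
The following is a version of the relation of Borisov and Gunnells \cite{BG1,BG2}. We include a proof because we need the integrality of the right side.

\begin{lem}\label{l:three}
Let $0<a,b,c<N$ with $a+b+c\equiv0\pmod N$. Then
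\[
 X_aX_b+X_bX_c+X_cX_a=\sum_{\mathrm{cyc}}\ \sum_{n\equiv c\ (N)}\Bigl(\frac{n+a+b}{N}-1\Bigr)w_n,
\]
where the outer sum is over the three cyclic permutations of $(a,b,c)$. Modulo $p$, the right side is a linear combination of the $X_{e,pN}$ with $e\equiv a$, $b$ or $c\pmod N$.
\end{lem}
\begin{proof}
For $l,m>0$ we have $z_lz_m=z_{l+m}(1+z_l+z_m)$. Hence, for nonzero integers with $l+m+n=0$,
\[
 w_lw_m+w_mw_n+w_nw_l=z_{\max(\abs l,\abs m,\abs n)}.
\]
Sum this over all such triples with $(l,m,n)\equiv(a,b,c)\pmod N$. The sum converges $q$-adically, and the left side becomes $X_aX_b+X_bX_c+X_cX_a$.

The maximum is $\abs n$ exactly when $l$ and $m$ both have sign opposite to that of $n$. For a fixed $n\equiv c$, the number of such pairs $(l,m)$ is $(n+a+b)/N-1$ if $n>0$, and $1-(n+a+b)/N$ if $n<0$. This gives the identity. The coefficient of $w_n$ is an integer whose class modulo $p$ depends only on $n$ modulo $pN$, and the last assertion follows.
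\end{proof}

\subsection{Removing repeated factors}
For a unit $a$ modulo $N$, let $e_a$ be the characteristic function of $a+N\Zp$. Then
\begin{equation}\label{e:Ta}
 T_a:=T(e_a+e_{-a})=\sum_{m\equiv a\ (N)}mw_m\equiv aX_a\pmod p.
\end{equation}
If $\abs g\leq1$, then $T(g)$ is congruent modulo $p$ to a linear combination of the $T_a$ for $N$ large. By Proposition \ref{p:generate}, the $X_{a,N}$ with $p\nmid a$ generate $\Mbar$.

Call a product $X_{a_1,N}\cdots X_{a_d,N}$ \emph{squarefree} if the $a_i$ are units and $a_i\not\equiv\pm a_j\pmod N$ for $i\neq j$. We allow $d=0$.

\begin{prop}\label{p:straighten}
If $p$ is odd, then $\Mbar$ is spanned by squarefree products. If $p=2$, then $\Mbar$ is spanned by squarefree products and the squares $X_{a,N}^2$ with $a$ odd.
\end{prop}
\begin{proof}
Let $\cF_d\subseteq\Mbar$ be the span of the products of at most $d$ series $X_{a,N}$ with $p\nmid a$, of any levels. Then $\Mbar=\bigcup_d\cF_d$, and we argue by induction on $d$. Any product of $d$ factors is a sum of products of $d$ factors of a common level $N$, which we may take as large as we please.

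Suppose that $p$ is odd. Lemma \ref{l:three} for the classes $(a,a,-2a)$ gives
\begin{equation}\label{e:dup}
 X_a^2\equiv2X_aX_{2a}\pmod{\cF_1}
\end{equation}
for every unit $a$. Choose $N$ so large that $2$ has order at least $d$ in $(\ZZ/N\ZZ)^\times/\{\pm1\}$. Consider a product of $d$ factors of level $N$ in which $X_a$ is repeated, where we identify factors that differ by a sign. Fewer than $d$ classes occur in it, so there is a least $j\geq1$ such that $X_{2^ja}$ is not a factor. Applying \eqref{e:dup} successively to $a,2a,\ldots,2^{j-1}a$ gives
\[
 X_a\cdot X_aX_{2a}\cdots X_{2^{j-1}a}\equiv2^jX_aX_{2a}\cdots X_{2^{j-1}a}X_{2^ja}\pmod{\cF_j}.
\]
Modulo $\cF_{d-1}$, our product is thus a multiple of a product of $d$ factors of level $N$ in which one more class occurs. After finitely many steps it is squarefree. This settles the case of odd $p$.

Now let $p=2$. It suffices to prove that
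\begin{equation}\label{e:two}
 X_{a,N}^2X_{b,N}\in\cF_2\qquad\text{for all odd }a,b,
\end{equation}
for then every product of $d\geq3$ factors with a repetition lies in $\cF_{d-1}$. Put $c=2a$. Modulo $2$ we have
\[
 X_{a,N}^2=X_{a,N}(q^2)=X_{c,2N}.
\]
For odd $r$, apply Lemma \ref{l:three} at level $2N$ to the classes $(r,c,-r-c)$. The right side is a combination of series $X_{e,4N}$ with $e$ odd or twice an odd number. These lie in $\cF_2$, in the second case because $X_{e,4N}=X_{e/2,2N}^2$. The term $X_{r,2N}X_{r+c,2N}$ also lies in $\cF_2$. Therefore
\[
 X_{c,2N}\,(X_{r,2N}+X_{r+c,2N})\in\cF_2 .
\]
Sum over $r=b+ic$ for $0\leq i<N/2$. The sum telescopes, and $(N/2)c\equiv N\pmod{2N}$, so
\[
 X_{c,2N}\,(X_{b,2N}+X_{b+N,2N})\in\cF_2 .
\]
This is \eqref{e:two}, and the Proposition is proved.
\end{proof}

\section{The image of the character map}\label{s:image}
\subsection{Surjectivity}
For units $a,b$ modulo $N$, the function $\{e_a,e_b\}$ equals $e_a+e_{-a}$ if $b\equiv-a$ and vanishes otherwise. If $a_1,\ldots,a_d$ are units that are distinct up to sign, the Wick formula therefore gives
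\begin{equation}\label{e:basic}
 f\Bigl(\prod_{i=1}^dh_{e_{a_i}}h_{e_{-a_i}}\Bigr)=\prod_{i=1}^dT_{a_i},\qquad f\bigl((h_{e_a}h_{e_{-a}})^2\bigr)=2T_a^2 .
\end{equation}
We call the states appearing in \eqref{e:basic} \emph{basic}. They lie in $P\cap S_1^\circ$.

\begin{prop}\label{p:basic}
Every element of $2M_p^\circ$ has the form $\sum_j\lambda_jf(v_j)$, where the $v_j$ are basic states and the $\lambda_j\in\Zp$ tend to $0$. In particular, $2M_p^\circ\subseteq f(P\cap S_1^\circ)$.
\end{prop}
\begin{proof}
Let $F\in M_p^\circ$. If $p$ is odd, then \eqref{e:Ta}, \eqref{e:basic} and Proposition \ref{p:straighten} give $F=f(v)+pF'$, where $v$ is a finite $\Zp$-combination of basic states and $F'\in M_p^\circ$. If $p=2$ they give
\begin{equation}\label{e:F2}
 F=f(v)+\sum T_a^2+2F'
\end{equation}
with a finite sum of squares. Each $2T_a^2$ is the character of a basic state. So in both cases $2F=f(v')+p(2F')$ for a finite $\Zp$-combination $v'$ of basic states. Now iterate.
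\end{proof}

\begin{proof}[Proof of Theorem \ref{t:main}]
Surjectivity and part (a) follow from Proposition \ref{p:basic}. Let $p=2$.

Modulo $(2,q^3)$, the only nonzero series of the form \eqref{e:mono} are $1$ and $z_1\equiv q+q^2$. By \eqref{e:zero} and continuity, $[q]f(v)\equiv[q^2]f(v)\pmod2$ for all $v\in S_1^\circ$. Since $\dia tf(v)=f(\dia tv)$ and $\dia tv\in S_1^\circ$, the condition in (b) is necessary.

Conversely, suppose that $F$ satisfies the condition. Squaring is additive modulo $2$, so \eqref{e:F2} gives $F\equiv f(v)+T(g)^2\pmod2$, where $g$ is even, supported on the units, and takes values in $\{0,1\}$. Then $T(g)^2$ satisfies the condition too. By Lemma \ref{l:T},
\[
 \dia t\bigl(T(g)^2\bigr)\equiv c_t(g)^2+g(t)q^2\pmod{(2,q^3)},
\]
and so $g=0$. Hence $F\in f(v)+2M_2^\circ\subseteq f(S_1^\circ)$. Finally, $\Delta=q-24q^2+\cdots$ fails the condition.
\end{proof}

\subsection{Weights}
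The proof of surjectivity used only states in $P$. This leaves $P'$ available for correcting weights. We first find in $P'$ an analogue of the sequence in Lemma \ref{l:y}.

\begin{lem}\label{l:u}
There is a bounded sequence $u_0=\bone,u_1,u_2,\ldots$ in $P'$ such that $(\gamma-1)u_n=u_{n-1}$ for $n\geq1$.
\end{lem}
\begin{proof}
Let $\psi_n(x)=(p/x)\binom{s(x/p)}{n}$ on $p\Zp^\times$, extended by zero, and let $\psi_{-1}=0$. Then $\psi_n^\gamma=\psi_n+\psi_{n-1}$. By \eqref{e:action}, the states $Q_n=h_{\psi_n}h_{\psi_0}$ satisfy
\[
 (\gamma-1)Q_n=Q_{n-1}+c_n'\bone,\qquad c_n'\in\Zp .
\]
The Wick formula shows that $U=-f(Q_0)/2p$ is obtained from $T(g_0)$ by substituting $q^p$ for $q$. Thus $U\in M_p^\circ$ and $U\equiv T(g_0)^p\pmod p$. It follows from \eqref{e:gn} that
\[
 -c_0'/2p=(\gamma-1)U\equiv c_0^p\pmod p,
\]
so $c_0'\neq0$ by Lemma \ref{l:y}. Take $u_n=(Q_{n-1}+c_n'\bone)/c_0'$ for $n\geq1$.
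\end{proof}

\begin{proof}[Proof of Theorem \ref{t:section}]
The action was constructed in Proposition \ref{p:action}. The Banach space $M_p$ has an orthonormal basis \cite[Proposition 1]{Serre1}. Lifting it by Proposition \ref{p:basic} gives a continuous linear section $\tau_0\colon M_p\to P$ of $f$. For $F\in M_p$ consider the continuous $P$-valued function on $\Zp$
\[
 \Phi_F(x)=\gamma^{-x}\tau_0(\gamma^xF)=\sum_{n\geq0}\binom xnv_n(F).
\]
Its Mahler coefficients $v_n(F)\in P$ are linear in $F$, are bounded by $\abs{\tau_0}\abs F$, and tend to $0$. Since $f(\Phi_F(x))=F$ for all $x$, we have $f(v_0(F))=F$ and $f(v_n(F))=0$ for $n\geq1$. Since $\Phi_{\gamma F}(x)=\gamma\Phi_F(x+1)$, we have $v_n(\gamma F)=\gamma v_n(F)+\gamma v_{n+1}(F)$.

Put $\tau_1(F)=\sum_nu_nv_n(F)$. This is a continuous linear map. By Corollary \ref{c:product} we have $f(\tau_1(F))=F$ and, with $u_{-1}=0$,
\[
 \tau_1(\gamma F)=\sum_n(u_n+u_{n-1})\cdot\gamma v_n(F)=\sum_n\gamma u_n\cdot\gamma v_n(F)=\gamma\tau_1(F).
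\]
The average of $\dia t^{-1}\tau_1\dia t$ over $t\in\mu$ is a section commuting with $\gamma$ and $\mu$, and hence with $\Zp^\times$.
\end{proof}

\begin{rmk}
In \cite{FM2} a state is said to have $X$-weight $k$ if it is a limit of algebraic $L[0]$-eigenstates whose weights tend to $k$. Such a state satisfies $\dia tv=t^kv$. Theorem \ref{t:section} uses the latter condition as the definition of weight, and we do not claim that the two notions coincide.
\end{rmk}

\section{The \texorpdfstring{$p$}{p}-adic Moonshine module}\label{s:moon}
\subsection{Integral forms}
Let $\Lambda$ be the Leech lattice and let $H$ be the Heisenberg VOA of $\Lambda\otimes\CC$, with Fock modules $H(\lambda)$. Let $\theta$ be a fixed-point-free isometry of $\Lambda$ of order $\ell\in\{2,3\}$. Then $V^\natural$ is the orbifold of the lattice VOA $V_\Lambda$ by a lift of $\theta$ \cite{FLM,ALY}. In particular it contains $H^\theta$, with the same conformal vector. As an $H^\theta$-module it is the direct sum of
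\begin{itemize}
\item $H^\theta$;
\item one copy of $H(\lambda)$ for each $\theta$-orbit of nonzero $\lambda\in\Lambda$;
\item the integer weight parts of finitely many copies of the $\theta^i$-twisted Fock spaces, $0<i<\ell$.
\end{itemize}
For a subring $A\subseteq\CC$, let $H_A$ be the $A$-algebra generated by the $\lambda_{-n}$ with $\lambda\in\Lambda$ and $n\geq1$.

\begin{dfn}
An integral form $R$ of $V^\natural$ is \emph{standard at $p$} if $H_A^\theta\subseteq R\otimes A$ for some orbifold presentation as above with $\ell\neq p$, and for some localization $A\subseteq\CC$ of the ring of integers of a number field at a prime above $p$.
\end{dfn}

The forms in Theorem \ref{t:moon} have this property by their construction. For distinct $\ell,\ell'\in\{2,3,5\}$, the base change of Carnahan's form \cite{Carnahan} to $\ZZ[1/\ell\ell',e^{\pi i/\ell\ell'}]$ is a form of the order $\ell$ orbifold containing the fixed points in the usual integral form of $V_\Lambda$. Choosing $\ell,\ell'\neq p$ with $\ell\leq3$ shows that it is standard at every $p$.

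The Dong--Griess form \cite{DG} is obtained from the fixed points for $\ell=2$ by taking eigenlattices for a $2$-group, Monster translates, finite sums and intersections, and a generated subalgebra. These operations commute with localization, and when $2$ is inverted they reproduce the Monster-invariant form of Borcherds and Ryba \cite{BR}, which contains those fixed points. So the Dong--Griess form is standard at every odd $p$.

We prove Theorem \ref{t:moon} for the completion $V_p^\natural$ of $R\otimes\Qp$, where $R$ is any form that is standard at $p$. We may assume that $A$ contains a primitive cube root of unity $\zeta$. Let $K$ be the completion of the fraction field of $A$.

\subsection{Some trace functions}
The character of $v\in V^\natural$ is $Z(v)=\Tr o(v)q^{L(0)-1}$. For $\xi\in\Lambda\otimes\CC$ define $\xi_\phi$ as in Section \ref{s:heis}, and for $v\in H$ write $f(v)=\Delta\Tr_Ho(v)q^{L(0)-1}$. The proof of Proposition \ref{p:wick} applies to $H(\lambda)$ after choosing an orthonormal basis. The only change is that the modes with index $0$ now act by scalars. For integer-valued polynomials $\phi_i$ and $v=\xi^1_{\phi_1}\cdots\xi^d_{\phi_d}$ it gives
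\begin{equation}\label{e:wick2}
\begin{split}
 &\Delta\Tr_{H(\lambda)}o(v)q^{L(0)-1}\\
 &\qquad=q^{(\lambda,\lambda)/2}\sum_\pi\prod_{\{i,j\}\in\pi}(\xi^i,\xi^j)\,T(\{\phi_i,\phi_j\})\prod_{i\ \mathrm{unmatched}}\phi_i(0)(\xi^i,\lambda),
\end{split}
\end{equation}
with $\pi$ running over partial matchings. As in \cite{DMN}, theta series with harmonic coefficients arise from this formula.

\begin{lem}\label{l:vectors}
There are eigenvectors $\alpha,\beta,\beta^*\in\Lambda\otimes A$ of $\theta$ with the following properties.
\begin{enumerate}
\item $(\alpha,\alpha)=0$, and $\sum_{\lambda\in\Lambda}(\alpha,\lambda)^{12}q^{(\lambda,\lambda)/2}=C\Delta^2$ with $C\neq0$.
\item $(\beta,\beta^*)=1$, and $\beta,\beta^*$ span a nondegenerate subspace orthogonal to $\alpha$.
\end{enumerate}
\end{lem}
\begin{proof}
Let $\rho$ be a fixed-point-free isometry of order $3$, with $\rho=\theta$ if $\ell=3$. Choose a minimal vector $\lambda_0$ and put $\alpha=\lambda_0+\zeta^{-1}\rho\lambda_0+\zeta^{-2}\rho^2\lambda_0$. Then $\rho\alpha=\zeta\alpha$, so $\alpha$ is isotropic. By Hecke's theorem the series in (1) is a cusp form of weight $24$. It has no term in $q$, so it equals $C\Delta^2$, where $C$ is the sum of $(\alpha,\lambda)^{12}$ over the minimal vectors $\lambda$.

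For such a $\lambda$, the three integers $(\rho^i\lambda_0,\lambda)$ lie in $\{0,\pm1,\pm2,\pm4\}$ \cite{CS} and have sum $0$. Hence two of them are equal or one of them is $0$. Accordingly $(\alpha,\lambda)$ is a cube root of unity times a real or a purely imaginary number, and $(\alpha,\lambda)^{12}\geq0$. As $(\alpha,\lambda_0)=6$, we get $C>0$.

If $\ell=2$, then $p$ is odd. The reduction of $\alpha^\perp\cap(\Lambda\otimes A)$ is a hyperplane in a nondegenerate space of dimension $24$, so it is not totally isotropic. Choose $\beta\in\alpha^\perp\cap(\Lambda\otimes A)$ with $(\beta,\beta)$ a unit, and put $\beta^*=\beta/(\beta,\beta)$.

If $\ell=3$, then $3$ is a unit in $A$. So $\Lambda\otimes A$ is the direct sum of the $\zeta$- and $\zeta^{-1}$-eigenlattices of $\theta$, which are totally isotropic and in perfect duality. Choose a primitive $\beta^*$ in the second that is orthogonal to $\alpha$, and then $\beta$ in the first with $(\beta,\beta^*)=1$.
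\end{proof}

\begin{lem}\label{l:trace}
Let $u$ be a product of factors $\beta_\phi\beta^*_\psi$, where $\phi$ and $\psi$ are integer-valued polynomials vanishing at $0$. Then $u$ and $v=\alpha_{-1}^{12}u$ lie in $H_A^\theta$, and
\[
 Z(v)=C\ell^{-1}\Delta\, f(u).
\]
\end{lem}
\begin{proof}
The eigenvalues of $\theta$ on $\beta$ and $\beta^*$ are mutually inverse, and $\ell\mid12$, so both states are invariant.

Choose an isotropic eigenvector $\alpha^*\in\Lambda\otimes\CC$ of $\theta$ that is orthogonal to $\beta,\beta^*$ and has $(\alpha,\alpha^*)=1$. Let $r$ be the isometry that multiplies $\alpha$ by $2$ and $\alpha^*$ by $1/2$ and fixes their orthogonal complement. It commutes with $\theta$. It therefore acts on $H^\theta$ and on the twisted Fock spaces, preserving the gradings, and there $r\,o(v)r^{-1}=o(rv)=2^{12}o(v)$. So $o(v)$ has trace zero on every graded piece of these spaces, and
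\[
 Z(v)=\ell^{-1}\sum_{\lambda\neq0}\Tr_{H(\lambda)}o(v)q^{L(0)-1}.
\]
In a nonzero term of \eqref{e:wick2}, the twelve factors $\alpha_{-1}$ are unmatched because $\alpha$ is orthogonal to $\alpha,\beta,\beta^*$. The factors of $u$ are all matched because their functions vanish at $0$. The trace on $H(\lambda)$ is therefore $\Delta^{-1}(\alpha,\lambda)^{12}q^{(\lambda,\lambda)/2}f(u)$. Now apply Lemma \ref{l:vectors}(1).
\end{proof}

\subsection{The image}
We let $\Zp^\times$ act on $\Delta^{-1}M_p$ by $\dia t(\Delta^{-1}F)=t^{-12}\Delta^{-1}\dia tF$. This action is isometric, so $\cN$ is closed.

\begin{proof}[Proof of Theorem \ref{t:moon}]
If $v\in V^\natural$ has $L[0]$-eigenvalue $k$, then $Z(v)$ is a level one modular form of weight $k$ with at most a simple pole at infinity and constant term $0$ \cite{Zhu,DM}. Hence $Z(R\otimes\Qp)\subseteq\cN$. Since $Z(R)\subseteq q^{-1}\ZZ[\![q]\!]$, the map $Z$ extends continuously to $V_p^\natural$, with image in $\cN$.

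For the reverse inclusion we may extend scalars to $K$, since a $\Qp$-linear projection $K\to\Qp$ fixing $1$ then brings us back to $\Qp$. Let $W$ be the $p$-adic completion of the $A$-span of the states $u$ in Lemma \ref{l:trace}, with $p$ inverted. Because $R$ is standard at $p$, the maps $u\mapsto u$ and $u\mapsto\alpha_{-1}^{12}u$ extend to continuous maps $W\to V_p^\natural\otimes K$.

Each $e_a$ with $a$ a unit is a uniform limit of integer-valued polynomials vanishing at $0$. So we may replace each factor $h_{e_a}h_{e_{-a}}$ of a basic state by $\beta_{e_a}\beta^*_{e_{-a}}$ and obtain an element of the unit ball of $W$. By \eqref{e:wick2} the value of $f$ is still given by \eqref{e:basic}. Proposition \ref{p:basic} now shows that
\begin{equation}\label{e:W}
 f(W)=M_p\otimes K .
\end{equation}
By Lemma \ref{l:trace} and continuity, the image of $Z$ contains $\Delta M_p\otimes K$.

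It remains to match the poles. Suppose $u\in H^\theta$ has $L[0]$-eigenvalue $k$. Then $Z(u)$ is modular and $f(u)$ is quasimodular, both of weight $k$, and both $[q^{-1}]Z(u)$ and $[q^0]f(u)$ equal the coefficient of $\bone$ in $u$. By linearity and continuity,
\begin{equation}\label{e:pole}
 [q^{-1}]\dia tZ(u)=[q^0]\dia tf(u)\qquad(u\in W,\ t\in\Zp^\times).
\end{equation}
Since $E_{24(p-1)}\equiv1\pmod p$, the series $E=E_4^{6p-9}/E_{24(p-1)}$ lies in $M_p$. It has weight $-12$ and constant term $1$. Given $F\in\cN$, use \eqref{e:W} to choose $u\in W$ with $f(u)=E\Delta F$. Then $[q^0]\dia tf(u)=[q^{-1}]\dia tF$ for all $t$.

Put $F'=F-Z(u)\in\cN\otimes K$. By \eqref{e:pole}, every $\dia tF'$ has zero coefficient of $q^{-1}$, as well as zero constant term. Lemma \ref{l:cusp} applied to $\Delta F'$ shows that $F'\in M_p\otimes K$. Applied again to $F'$, it shows that $F'\in\Delta M_p\otimes K$. Hence $F'$ is in the image of $Z$, and so is $F$. This completes the proof.
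\end{proof}

\begin{rmk}\label{r:omega}
Since $[q^{-1}]Z(v)$ is the coefficient of $\bone$ in $v$, the closed span of the states of positive conformal weight has image $\{F\in\cN\mid[q^{-1}]F=0\}$. Contrary to the statement of \cite[Theorem 11.1(c)]{FM1}, this space is not contained in $M_p$. For the conformal vector we have $o(\omega)=L(0)$, so $Z(\omega)=J+q\,dJ/dq$ with $J=j-744$. The two summands have weights $0$ and $2$. Therefore $[q^{-1}]\dia tZ(\omega)=1-t^2$, and $Z(\omega)\notin M_p$.
\end{rmk}

\begin{rmk}
At $p=2$ our argument relies on the orbifold of order $3$. We do not know whether the completion of the Dong--Griess form at $2$ also has image $\cN$.
\end{rmk}

\end{document}
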